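\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LN}{\mathcal{L}^N}
\newcommand{\car}{\mathbf{1}}

\title[Stefan problem with kinetic undercooling]{GLOBAL EXISTENCE AND UNIQUENESS FOR THE STEFAN PROBLEM WITH KINETIC UNDERCOOLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-phase Stefan problem with kinetic undercooling, equal diffusivities and no surface tension. In every dimension, we prove that weak solutions exist for all time, are unique and depend continuously on the data, in spite of corners and topological changes. This holds for smooth positive kinetic laws, for which Cardaliaguet, Ley and Monteillet had obtained existence, and for the classical linear law in a supercooled melt. The proofs rest on a local form of the estimate of Barles and Ley on the measure of thin layers around a moving front.
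\end{abstract}

\maketitle

\section{Introduction}

The growth of a crystal $K(t)\subset\R^N$ into its undercooled melt is described by the system
\begin{equation}\label{stefan}
\left\{
\begin{array}{ll}
\theta_t-\Delta\theta=-\kappa\,\partial_t\car_{K(t)} & \hbox{in }\R^N\times(0,T),\\[1mm]
V=g(\theta) & \hbox{on }\partial K(t),\\[1mm]
\theta(\cdot,0)=\theta_0,\quad K(0)=K_0. &
\end{array}
\right.
\end{equation}
Here $\theta$ is the undercooling (the melting temperature minus the temperature), $\kappa$ is the latent heat, $V$ is the outer normal velocity and $g$ is the kinetic law. The two phases have the same diffusivity and surface tension is neglected. The linear law $g(\theta)=\theta$ gives the Stefan problem with kinetic undercooling, a standard regularization of the ill-posed supercooled Stefan problem. In models of polymer crystallization, $g$ lies between two positive constants.

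When $\theta$ is known, the front solves an eikonal equation, whose level-set form is $u_t=g(\theta)|Du|$. It develops corners and changes topology, so a global theory has to deal with weak solutions. Two obstacles then appear. First, the system has no comparison principle: a larger crystal releases more heat and may grow more slowly. Second, the velocity is generated by a source which sits on the front itself. For two fronts at distance $\eta$, the natural bound on the difference of the temperatures is only of order $\sqrt\eta$, which is useless in a Gronwall argument.

In one space dimension the problem is well understood, see Visintin \cite{V}, Xie \cite{X} and Baker and Shkolnikov \cite{BS}. In higher dimensions and with surface tension, Chen and Reitich \cite{CR} obtained local smooth solutions and Soner \cite{S} global weak ones. Without surface tension, smooth solutions of the polymer model were studied by Friedman and Vel\'azquez \cite{FV}, and weak solutions in the plane by Su and Burger \cite{SB}. The closest result to ours is due to Cardaliaguet, Ley and Monteillet \cite{CLM}, who constructed global weak solutions in every dimension when $g$ is Lipschitz continuous and lies between two positive constants. As far as we know, the uniqueness of these solutions has remained open for $N\geq2$, even for smooth $g$. For the linear law, which is not bounded away from zero, we know of no global existence result for general data either.

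We answer both questions. Let $\theta_0$ be bounded and Lipschitz continuous, and let $K_0$ be, for instance, a finite union of points and of closed bounded Lipschitz domains. We prove that (\ref{stefan}) has exactly one weak solution on every time interval, and that it depends H\"older continuously on the data, in the two following cases. In Theorem \ref{thm-pos}, $g$ is of class $C^{1,1}$ and lies between two positive constants. In Theorem \ref{thm-super}, $\kappa>0$, $\inf\theta_0>0$, and $g$ belongs to a class which contains the linear law. No smallness or symmetry is assumed.

Our guide is the work of Barles and Ley \cite{BL} on dislocation dynamics, itself inspired by Alvarez, Cardaliaguet and Monneau \cite{ACM}. Their idea is that an expanding front has a one-sided regularity, which forces a layer of thickness $\eta$ around it to have measure $O(\eta)$. Uniform estimates on fronts thus become $L^1$ estimates on indicator functions, and this replaces the comparison principle. Interior cones were later substituted for interior balls in \cite{BCLM,CLM}. We use a local version of the layer estimate, with a constant which does not depend on the size of the velocity (Proposition \ref{layer}).

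This estimate serves twice. For uniqueness, it shows that the \emph{time integral} of the difference of two temperatures is of order $\eta$, with a gradient of order $\eta\log(1/\eta)$. Now a front only feels the integral of its velocity along paths. We write this integral as a Young integral \cite{Yo} at the critical exponents $\frac12+\frac12$, lose only a logarithm, and conclude by an argument of Osgood type, as in Yudovich's theorem \cite{Yu}. For the linear law, we must also prevent $\theta$ from reaching zero. If $\log\theta$ oscillates little at some scale, the layer estimate bounds the absorption in the heat equation, and this implies that $\log\theta$ oscillates little at a larger scale. Hence the scale cannot collapse.

Section \ref{sec-eik} collects what we need on fronts with a given velocity. Section \ref{sec-layer} contains the layer estimates. Positive laws are treated in Section \ref{sec-pos} and the supercooled problem in Section \ref{sec-super}. Two elementary facts on the heat kernel are proved in the appendices.

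\section{Preliminaries on the eikonal equation: reachable sets, stability and interior cones}\label{sec-eik}

Let $K_0\subset\R^N$ be a nonempty compact set and let $c\geq0$ be bounded and continuous on $\R^N\times[0,\infty)$. A velocity given only for $t\leq T$ is always extended by $c(x,t)=c(x,T)$ for $t>T$. A Lipschitz path $\gamma$ is \emph{admissible} if
$$
\gamma(0)\in K_0\quad\hbox{and}\quad|\gamma'(t)|\leq c(\gamma(t),t)\ \hbox{ for a.e. }t.
$$
The evolution of $K_0$ with normal velocity $c$ is the family of \emph{reachable sets} $K(t)=\{\gamma(t):\gamma\hbox{ admissible}\}$. These sets increase with $t$, since a path may stop. By Ascoli's theorem they are compact, and $K(t)=\{z\leq t\}$, where $z(x)=\inf\{t:x\in K(t)\}$ is the \emph{arrival time}.

In this section and the next one we assume the following.

\medskip
\noindent{\bf (H1)} $c$ is continuous and $0<c_-\leq c\leq c_+$ for some constants $c_\pm$.
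\medskip

\noindent Using straight paths, we see that
\begin{equation}\label{speed}
K(t)+\overline B(0,c_-s)\subset K(t+s)\subset K(t)+\overline B(0,c_+s)\qquad\hbox{for }s,t\geq0.
\end{equation}

We write $d_H$ for the Hausdorff distance, and we set
$$
\omega(r)=r\log(e/r)\ \hbox{ for }0<r\leq1,\qquad\omega(0)=0,\qquad\omega(r)=1\ \hbox{ for }r\geq1.
$$
This function is nondecreasing, $\omega(r)\leq2\sqrt r$ and $\int_0^1dr/\omega(r)=\infty$. The point of our first lemma is that the difference of the velocities appears only through its integral along paths.

\begin{Lemma}\label{stab}
For $i=1,2$, let $c_i$ satisfy {\bf (H1)} and $|c_i(x,t)-c_i(y,t)|\leq\Lambda\omega(|x-y|)$. Let $K_i(t)$ be the evolution of a compact set $K_i(0)$ with velocity $c_i$, and let $h(t)=d_H(K_1(t),K_2(t))$. For $s<t$, set
$$
I(s,t)=\sup\Big|\int_s^{t'}(c_1-c_2)(\gamma(\tau),\tau)\,d\tau\Big|,
$$
the supremum being taken over $t'\in[s,t]$ and over the paths $\gamma$ which are admissible for one of the two evolutions. Then $h\leq Y$ on $[s,t]$, where
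$$
Y'=\Lambda\omega(Y),\qquad Y(s)=h(s)+I(s,t).
$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{stab}]
Let $\gamma_1$ be admissible for the first evolution and let $\ell_1(\tau)=\int_s^\tau c_1(\gamma_1(\sigma),\sigma)\,d\sigma$. On $[s,t]$ we can write $\gamma_1=X\circ\ell_1$ with $X$ $1$-Lipschitz, and we extend $X$ by constants to $\R$. Choose $v\in\R^N$ such that $|v|\leq h(s)$ and $\gamma_1(s)+v\in K_2(s)$. By Peano's theorem, there is a solution of
$$
\ell_2'(\tau)=c_2\big(X(\ell_2(\tau))+v,\tau\big),\qquad\ell_2(s)=0.
$$
The path $\gamma_2=X\circ\ell_2+v$ satisfies $|\gamma_2'|\leq c_2(\gamma_2,\tau)$, so $\gamma_2(\tau)\in K_2(\tau)$ for $\tau\in[s,t]$. The function $d=|v|+|\ell_1-\ell_2|$ bounds $|\gamma_1-\gamma_2|$, and therefore
$$
d(\tau)\leq h(s)+I(s,t)+\Lambda\int_s^\tau\omega(d(\sigma))\,d\sigma.
$$
Osgood's lemma gives $d\leq Y$. Thus every point of $K_1(\tau)$ is within distance $Y(\tau)$ of $K_2(\tau)$. The situation is symmetric in the two indices.
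\end{proof}

The one-sided regularity of the front comes from the next assumption.

\medskip
\noindent{\bf (H2)} There are $R>0$ and $\alpha\in(0,1]$ such that, for all $t\geq0$ and $|x-y|\leq R$,
$$
|\log c(x,t)-\log c(y,t)|\leq(|x-y|/R)^\alpha.
$$

This condition is invariant under changes of time. More precisely, given $x_0$, take $\varphi(t)=\int_0^tc(x_0,s)\,ds$ as the new time variable. Then $z$ becomes $\varphi(z)$, the velocity becomes $c(x,t)/c(x_0,t)$, and {\bf (H2)} holds with the same $R$ and $\alpha$. We call this \emph{normalizing time at} $x_0$. The following lemma is an invariant form of the interior cone property of \cite{CLM}.

\begin{Lemma}\label{cone}
Assume {\bf (H1)} and {\bf (H2)}. There is $\varepsilon_0=\varepsilon_0(\alpha)>0$, with $(2\varepsilon_0)^\alpha\leq1/100$, such that the following holds. For every $x\notin K_0$ there is a unit vector $\xi_x$ such that
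$$
\int_{z(x+\sigma\xi)}^{z(x)}c(x,s)\,ds\geq\frac{3\sigma}4
$$
whenever $|\xi|=1$, $|\xi-\xi_x|\leq1/10$ and $0<\sigma\leq\min\{\varepsilon_0R,\int_0^{z(x)}c(x,s)\,ds\}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{cone}]
Normalize time at $x$. Let $t=z(x)$, let $\gamma$ be admissible with $\gamma(t)=x$, and set $p(\sigma)=\gamma(t-\sigma)-x$ and $q(\sigma)=p(\sigma)/\sigma$.

Fix $\sigma\leq\min\{\varepsilon_0R,t\}$ and put $\lambda=(2\sigma/R)^\alpha\leq1/100$. In $\overline B(x,2\sigma)$ we have $e^{-\lambda}\leq c\leq e^\lambda$. Hence $\gamma$ stays in this ball during $[t-\sigma,t]$, and $|p'|\leq e^\lambda$ on $[0,\sigma]$. Moreover $|q(\sigma)|\geq e^{-\lambda}$, since otherwise the segment from $\gamma(t-\sigma)$ would lead to $x$ before time $t$. As $q(\sigma)$ is the mean value of $p'$ on $[0,\sigma]$,
$$
\frac1\sigma\int_0^\sigma|p'-q(\sigma)|^2\leq e^{2\lambda}-e^{-2\lambda}\leq5\lambda.
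$$
Therefore $|q(\sigma')-q(\sigma)|^2\leq10(2\sigma/R)^\alpha$ for $\sigma/2\leq\sigma'\leq\sigma$. Summing over dyadic scales, we find that $q$ has a limit $\xi_x$ at $0$, that $|\xi_x|=1$, and that
$$
|q(\sigma)-\xi_x|\leq C(\alpha)(\sigma/R)^{\alpha/2}\leq1/10
$$
if $\varepsilon_0$ is small. For $\xi$ as in the statement, the point $x+\sigma\xi$ is then within distance $\sigma/5$ of $\gamma(t-\sigma)$. Joining the two by a segment, we get $z(x+\sigma\xi)\leq t-\sigma+\sigma/4$.
\end{proof}

\section{Local estimates on the measure of thin layers}\label{sec-layer}

On the initial set we make the following assumption.

\medskip
\noindent{\bf (H3)} $K_0$ is nonempty and compact, and there is $C_0$ such that, for all $x\in\R^N$ and $0<\rho\leq r$, the set $\partial K_0\cap B(x,r)$ can be covered by at most $C_0(r/\rho)^{N-1}$ balls of radius $\rho$.
\medskip

\noindent It holds when $\partial K_0$ is contained in finitely many Lipschitz graphs. Isolated nuclei, corners and touching grains are thus allowed.

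Here is the local counterpart of \cite[Propositions 3.1 and 3.2]{BL}. It will be essential in Section \ref{sec-super} that the constant depends neither on $R$ nor on $c_\pm$.

\begin{Proposition}\label{layer}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H3)}. There is $C=C(N,\alpha,C_0)$ such that, for all $x_0\in\R^N$, $0<r\leq R$ and $0\leq a<b$,
$$
\LN\big(\{a<z\leq b\}\cap B(x_0,r)\big)\leq C\,r^{N-1}\int_a^bc(x_0,s)\,ds.
$$
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{layer}]
We may assume $r\leq\varepsilon_0R/10$. Indeed, a larger ball is covered by a bounded number of balls of this radius centered in it, and $c(x,\cdot)\leq e\,c(x_0,\cdot)$ at their centers. Normalize time at $x_0$, so that $|\log c|\leq1/100$ in $B(x_0,20r)$. Calling $S$ the set in the statement, we have to show that $\LN(S)\leq Cr^{N-1}(b-a)$. By countable additivity, we may assume $0<a<b\leq2a$. Let $\rho=\min\{r,a/4\}$.

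We claim that, for every ball $B'$ of radius $\rho$,
\begin{equation}\label{smallball}
\LN(S\cap B')\leq C\rho^{N-1}(b-a).
\end{equation}
Fix a finite $1/10$-net $(\xi_j)$ of the unit sphere. Let $S_j$ be the Borel set of those $x\in S\cap B'$ such that
$$
z(x+\sigma\xi_j)\leq z(x)-\sigma/2\qquad\hbox{for all }0\leq\sigma\leq2\rho.
$$
For $x\in S$ we have $2\rho\leq\varepsilon_0R$ and $2\rho\leq a/2\leq\int_0^{z(x)}c(x,s)\,ds$. By Lemma \ref{cone}, the sets $S_j$ cover $S\cap B'$. If $x$ and $x+\sigma\xi_j$ both belong to $S_j$ and $\sigma>0$, then $\sigma\leq2\rho$, whence $\sigma\leq2(b-a)$. So each line parallel to $\xi_j$ meets $S_j$ in a set of diameter at most $2(b-a)$, and Fubini's theorem gives (\ref{smallball}).

If $\rho=r$, the proof is complete. Otherwise $2b\leq16\rho<16r$. Following an admissible path backward from a point of $S$, we reach $K_0$ in time at most $b$, at a speed less than $2$. Hence $S$ lies within distance $16\rho$ of $\partial K_0\cap B(x_0,17r)$. By {\bf (H3)}, it is covered by $C(r/\rho)^{N-1}$ balls of radius $\rho$, and we apply (\ref{smallball}) to each of them.
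\end{proof}

Without {\bf (H2)}, a classical porosity argument gives a weaker bound. It will allow us to start from temperatures which are merely continuous.

\begin{Lemma}\label{porous}
Assume {\bf (H1)} and {\bf (H3)}. There are $\beta\in(0,1)$ and $C$, depending only on $N$, $C_0$ and $c_\pm$, such that, for all $x\in\R^N$, $t\geq0$ and $0<r\leq1$,
$$
\LN\big(\{t<z\leq t+r^2\}\cap B(x,r)\big)\leq Cr^{N+\beta}.
$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{porous}]
We first show that every ball $B(x,r)$, $r>0$, contains a ball of comparable radius which misses $\partial K(t)$. By {\bf (H3)}, for $\lambda\leq1/8$, the points of $B(x,r/2)$ within distance $2\lambda r$ of $\partial K_0$ have measure at most $C\lambda r^N$. We fix $\lambda$ so small that some $x'\in B(x,r/2)$ is not among them.

If $c_+t\leq\lambda r$, then $B(x',\lambda r)$ misses $\partial K(t)$, because $\partial K(t)$ lies within distance $c_+t$ of $\partial K_0$ by (\ref{speed}). Suppose now that $s:=\lambda r/c_+<t$. Either $B(x,r/2)$ misses $\partial K(t)$, or it contains a point $\gamma(t)$ with $\gamma$ admissible. In the latter case, $B(\gamma(t-s),c_-s)$ is contained in $B(x,r)$ and in the interior of $K(t)$.

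Consequently, there is an integer $n$ such that, when any cube is divided into $n^N$ equal subcubes, one of them misses $\partial K(t)$. After $k$ subdivisions, at most $(n^N-1)^k$ subcubes meet $\partial K(t)$. It follows that, for some $\beta\in(0,1)$ and all $\rho>0$, the points of $B(x,r)$ within distance $\rho$ of $\partial K(t)$ have measure at most $Cr^N(\rho/r)^\beta$. By (\ref{speed}), it remains to take $\rho=c_+r^2$.
\end{proof}

We now translate these estimates into regularity for the temperature. We assume:

\medskip
\noindent{\bf (H4)} $\theta_0$ is bounded and Lipschitz continuous on $\R^N$.
\medskip

\noindent Let $G(x,t)$ be the heat kernel, extended by $0$ for $t\leq0$. For a measure $F$ on $\R^N\times(0,\infty)$, we set
$$
PF(x,t)=\int G(x-y,t-s)\,dF(y,s).
$$
For $t>0$, the distribution $\partial_t\car_{K(t)}$ is the measure $\nu$ given by
$$
\int\phi\,d\nu=\int_{\{z>0\}}\phi(y,z(y))\,dy.
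$$
The temperature generated by the velocity $c$ is thus
$$
\Theta[c]=e^{t\Delta}\theta_0-\kappa P\nu.
$$

\begin{Corollary}\label{reg}
Assume {\bf (H1)}, {\bf (H3)} and {\bf (H4)}, and let $\theta=\Theta[c]$.
\begin{enumerate}
\item[(i)] There is $C_1$, depending only on $N$, $T$, $\kappa$, $c_\pm$, $C_0$ and $|\theta_0|_{W^{1,\infty}}$, such that, in $\R^N\times[0,T]$,
\begin{equation}\label{holder}
|\theta|\leq C_1,\qquad|\theta(x,t)-\theta(y,s)|\leq C_1\big(|x-y|^\beta+|t-s|^{\beta/2}\big).
\end{equation}
\item[(ii)] Suppose moreover that $|c(x,t)-c(y,t)|\leq H|x-y|^\beta$. There is $C_2$, depending only on the same quantities and on $H$, such that
\begin{equation}\label{layer1}
\LN\big(\{a<z\leq b\}\cap B(x,r)\big)\leq C_2\,r^{N-1}(b-a)
\end{equation}
for $0\leq a<b$ and $r\leq1$, and such that, in $\R^N\times[0,T]$,
\begin{equation}\label{loglip}
|\theta(x,t)-\theta(y,s)|\leq C_2\big(\omega(|x-y|)+|t-s|^{1/2}\big).
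\end{equation}
\end{enumerate}
\end{Corollary}

\begin{proof}[Proof of Corollary \ref{reg}]
The function $e^{t\Delta}\theta_0$ is bounded, Lipschitz in $x$ and $\frac12$-H\"older in $t$. So (i) follows from Lemmas \ref{porous} and \ref{pot}. In case (ii), {\bf (H2)} holds with $\alpha=\beta$ and $R=(c_-/H)^{1/\beta}$. Proposition \ref{layer}, with a covering if $R<r\leq1$, gives (\ref{layer1}). In particular $\nu(B(x,r)\times(t-r^2,t])\leq Cr^{N+1}$, and Lemma \ref{pot} with exponent $1$ gives (\ref{loglip}).
\end{proof}

\section{Application to the Stefan problem with a positive kinetic law}\label{sec-pos}

Let $g:\R\to[0,\infty)$ be continuous. A \emph{weak solution} of (\ref{stefan}) on $[0,T]$ is a pair $(\theta,K)$ with the following properties: $\theta$ is bounded and continuous on $\R^N\times[0,T]$ and $\theta(\cdot,0)=\theta_0$; $K(t)$ is the evolution of $K_0$ with velocity $g(\theta)$; and the first equation of (\ref{stefan}) holds in the sense of distributions.

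In this section, $\kappa\in\R$ is arbitrary and the law satisfies:

\medskip
\noindent{\bf (H5)} $g\in C^1(\R)$, $0<c_-\leq g\leq c_+$, and $g'$ is bounded and Lipschitz continuous.
\medskip

\noindent The constants $C$ below depend only on $N$, $T$, $\kappa$, $g$, $C_0$ and $|\theta_0|_{W^{1,\infty}}$.

\begin{Lemma}\label{apriori}
Assume {\bf (H3)}, {\bf (H4)} and {\bf (H5)}. A bounded continuous function $\theta$ defines a weak solution if and only if $\theta=\Theta[g(\theta)]$. Every weak solution satisfies (\ref{holder}), (\ref{layer1}) and (\ref{loglip}).
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{apriori}]
The velocity $c=g(\theta)$ satisfies {\bf (H1)}. By Corollary \ref{reg} (i), $\Theta[c]$ is a bounded continuous solution of the heat equation with source $-\kappa\nu$ and initial value $\theta_0$. Such a solution is unique, which proves the equivalence and (\ref{holder}). Corollary \ref{reg} (ii) then applies with $H=1+C_1|g'|_\infty$.
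\end{proof}

The next proposition is the heart of the uniqueness proof. It says that, along any path, two velocities are much closer on average than they are known to be pointwise.

\begin{Proposition}\label{young}
Assume {\bf (H5)}. Let $(\theta_1,K_1)$ and $(\theta_2,K_2)$ be weak solutions on $[0,T]$ whose data satisfy {\bf (H3)} and {\bf (H4)} with the same constants. Let $0<\eta\leq1$ and $t\leq T$ be such that
$$
|(\theta_1-\theta_2)(\cdot,0)|_\infty\leq\eta\quad\hbox{and}\quad d_H(K_1(\tau),K_2(\tau))\leq\eta\ \hbox{ for all }\tau\leq t.
$$
Then, for every $c_+$-Lipschitz path $\gamma$ and every $s\in[0,t]$,
$$
\Big|\int_s^t\big(g(\theta_1)-g(\theta_2)\big)(\gamma(\tau),\tau)\,d\tau\Big|\leq C\eta\sqrt{t-s}+C(t-s)\,\omega(\eta).
$$
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{young}]
As in the Baiocchi--Duvaut transformation for the classical Stefan problem, we integrate in time. Let
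$$
W(x,\tau)=\int_0^\tau(\theta_1-\theta_2)(x,\sigma)\,d\sigma.
$$
By Lemma \ref{apriori} and Fubini's theorem, $W=PF$, where
$$
F(\cdot,\tau)=(\theta_1-\theta_2)(\cdot,0)+\kappa\big(\car_{K_1(0)}-\car_{K_2(0)}\big)-\kappa\big(\car_{K_1(\tau)}-\car_{K_2(\tau)}\big).
$$
Let $z_1,z_2$ be the arrival times. For $\tau\leq t$, (\ref{speed}) gives
$$
K_1(\tau)\setminus K_2(\tau)\subset\{\tau<z_2\leq\tau+\eta/c_-\},
$$
and likewise with the indices exchanged. By the layer estimate (\ref{layer1}),
$$
\int_{B(x,r)}|F(y,\tau)|\,dy\leq C\eta\,r^{N-1}\qquad\hbox{for }r\leq1,\ \tau\leq t.
$$
Also $|F|\leq C$. By Lemma \ref{pot} and the continuity of $\theta_1-\theta_2$, the function $W$ is $C^1$ in $\R^N\times[0,t]$, where it satisfies
\begin{equation}\label{West}
|W(x,\tau)-W(y,\tau')|\leq C\eta\big(\omega(|x-y|)+|\tau-\tau'|^{1/2}\big),\qquad|DW|\leq C\omega(\eta).
\end{equation}

Now set
$$
w(\tau)=W(\gamma(\tau),\tau),\qquad a(\tau)=\int_0^1g'\big(\lambda\theta_1+(1-\lambda)\theta_2\big)(\gamma(\tau),\tau)\,d\lambda.
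$$
From (\ref{West}), (\ref{loglip}) and {\bf (H5)}, we have $|a|+|w'|\leq C$ and
\begin{equation}\label{halfhalf}
|a(\tau)-a(\tau')|\leq C|\tau-\tau'|^{1/2},\qquad|w(\tau)-w(\tau')|\leq C\eta|\tau-\tau'|^{1/2}.
\end{equation}
The integrand in the statement is equal to $aw'-a\,DW\cdot\gamma'$ almost everywhere. With $\ell=t-s$, the second term contributes at most $C\ell\,\omega(\eta)$.

For the first term, divide $[s,t]$ into $2^n$ equal intervals $[\tau_j,\tau_{j+1}]$ with midpoints $\tau_j^*$, and let
$$
S_n=\sum_ja(\tau_j)\big(w(\tau_{j+1})-w(\tau_j)\big).
$$
By (\ref{halfhalf}), $|S_0|\leq C\eta\sqrt\ell$ and
$$
|S_{n+1}-S_n|=\Big|\sum_j\big(a(\tau_j^*)-a(\tau_j)\big)\big(w(\tau_{j+1})-w(\tau_j^*)\big)\Big|\leq C\eta\,\ell.
$$
Since $w'$ is bounded, we also have $|\int_s^taw'-S_n|\leq C\ell\,2^{-n/2}$. Altogether,
$$
\Big|\int_s^taw'\Big|\leq C\eta\sqrt\ell+C\ell\,(n\eta+2^{-n/2}).
$$
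We conclude by taking the smallest $n\geq0$ such that $2^{-n/2}\leq\eta$.
\end{proof}

We come to our first main result.

\begin{Theorem}\label{thm-pos}
Assume {\bf (H3)}, {\bf (H4)} and {\bf (H5)}, and let $\kappa\in\R$. For every $T>0$, problem (\ref{stefan}) has a unique weak solution on $[0,T]$, and it satisfies (\ref{layer1}) and (\ref{loglip}).

Moreover, there are $C,q>0$ such that any two solutions whose data satisfy the assumptions with the same constants, and for which
$$
|(\theta_1-\theta_2)(\cdot,0)|_\infty+d_H(K_1(0),K_2(0))\leq\varepsilon\leq1,
$$
satisfy
\begin{equation}\label{cd}
|(\theta_1-\theta_2)(\cdot,t)|_\infty+d_H(K_1(t),K_2(t))\leq C\varepsilon^q\qquad\hbox{for }0\leq t\leq T.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
We begin with (\ref{cd}) for $\varepsilon>0$, which implies uniqueness. Let $h(t)=d_H(K_1(t),K_2(t))$ and $\delta(t)=\max\{\varepsilon,\sup_{[0,t]}h\}$. By (\ref{speed}), $\delta$ is $2c_+$-Lipschitz. It is nondecreasing and $\delta(0)=\varepsilon$. We claim that $\delta$ cannot double quickly: there is $\sigma_0>0$ such that
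\begin{equation}\label{doubling}
\delta(t)=2\delta(s)=\eta\leq1\quad\Longrightarrow\quad t-s\geq\frac{\sigma_0}{\log(e/\eta)}.
\end{equation}
Suppose the last inequality fails. By (\ref{loglip}), Lemma \ref{stab} applies to $c_i=g(\theta_i)$ with $\Lambda=C_2|g'|_\infty$. Proposition \ref{young}, used on each interval $[s,t']\subset[s,t]$, gives
$$
I(s,t)+\Lambda(t-s)\omega(\eta)\leq C(\sqrt{\sigma_0}+\sigma_0)\,\eta\leq\eta/4
$$
if $\sigma_0$ is small. Since $h(s)\leq\eta/2$, the function $Y$ of Lemma \ref{stab} stays below $3\eta/4$ on $[s,t]$. Hence $\delta(t)\leq3\eta/4$, a contradiction.

Let $k$ be the largest integer such that $2^k\varepsilon\leq\min\{\delta(T),1\}$. For $0\leq j\leq k$, set $\lambda_j=\log(e/(2^j\varepsilon))$, so that $\lambda_{j-1}=\lambda_j+\log2$. By (\ref{doubling}),
$$
T\geq\sum_{j=1}^k\frac{\sigma_0}{\lambda_j}\geq\sigma_0\sum_{j=1}^k\log\frac{\lambda_{j-1}}{\lambda_j}=\sigma_0\log\frac{\lambda_0}{\lambda_k}.
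$$
Therefore $\min\{\delta(T),1\}\leq2^{k+1}\varepsilon\leq2e\,\varepsilon^{2q}$, with $2q=e^{-T/\sigma_0}$. The left-hand side of (\ref{cd}) is bounded by a constant, so we may assume $\varepsilon$ so small that $\eta:=\delta(T)\leq2e\,\varepsilon^{2q}<\min\{1,T\}$. By (\ref{West}), the mean value of $(\theta_1-\theta_2)(x,\cdot)$ over any interval of length $\eta$ is $O(\sqrt\eta)$. Together with (\ref{loglip}), this gives $|\theta_1-\theta_2|\leq C\sqrt\eta$, and (\ref{cd}) follows.

For existence we use a fixed point argument, as in \cite{CLM}. Let $C_1$ and $C_2$ be given by Corollary \ref{reg} with $H=1+C_1|g'|_\infty$. Let $\mathcal X$ be the set of functions on $\R^N\times[0,T]$ which satisfy (\ref{holder}) and (\ref{loglip}). It is convex, and compact for locally uniform convergence. By Corollary \ref{reg}, the map $\Psi(\theta)=\Theta[g(\theta)]$ sends $\mathcal X$ into itself.

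Let $\theta_n\to\theta$ in $\mathcal X$, and let $K_n$, $K$ be the corresponding evolutions. All admissible paths stay in a fixed ball up to time $T$, so Lemma \ref{stab} shows that $\sup_{t\leq T}d_H(K_n(t),K(t))\to0$. By (\ref{speed}), (\ref{layer1}) and Lemma \ref{pot},
$$
\int_0^t\big(\Psi(\theta_n)-\Psi(\theta)\big)\,ds=-\kappa P(\car_{K_n}-\car_K)\longrightarrow0.
$$
Thus $\Psi(\theta)$ is the only cluster point of $(\Psi(\theta_n))$ in $\mathcal X$, and $\Psi$ is continuous. The Schauder--Tychonoff theorem provides a fixed point, which is a weak solution by Lemma \ref{apriori}.
\end{proof}

\begin{Remark}
{\rm The system is written in \cite{CLM} with a level-set equation and a surface measure. Reachable sets are the control representation of the level-set equation. Moreover, $z$ is Lipschitz continuous and $g(\theta(x,z(x)))|Dz(x)|=1$ a.e. in $\{0<z<T\}$. The coarea formula then gives
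$$
d\nu=g(\theta)\,d\mathcal H^{N-1}\lfloor\{z=t\}\,dt,
$$
which is the source term of \cite{CLM}. Our existence proof, like theirs, only requires $g$ to be Lipschitz continuous. The Lipschitz continuity of $g'$ is used in (\ref{halfhalf}), and we do not know whether uniqueness holds without it.}
\end{Remark}

\section{Application to the supercooled Stefan problem}\label{sec-super}

We turn to laws which vanish at the melting temperature.

\medskip
\noindent{\bf (H6)} $\kappa>0$ and $0<m_0\leq\theta_0\leq M_0$. The function $g$ is zero on $(-\infty,0]$, and it is positive and locally $C^{1,1}$ on $(0,\infty)$. There is $L\geq1$ such that
$$
g(r)\leq Lr\quad\hbox{and}\quad r|g'(r)|\leq Lg(r)\qquad\hbox{for }0<r\leq M_0.
$$

Examples are the positive multiples of $r$, of $r^p$ with $p\geq1$, and of $1-e^{-r}$. The values of $g$ on $(-\infty,0]$ are a convention, since $\theta$ will stay positive. This positivity cannot be read from Section \ref{sec-pos}, whose constants blow up as $c_-\to0$. It is the object of the next proposition.

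\begin{Proposition}\label{lower}
Assume {\bf (H3)}, {\bf (H4)} and {\bf (H6)}, and let $T>0$. There is $m_*\in(0,m_0]$, depending only on $N$, $T$, $\kappa$, $L$, $C_0$, $m_0$, $M_0$ and $|D\theta_0|_\infty$, with the following property. If $(\theta,K)$ is a weak solution on $[0,T']$, with $T'\leq T$ and $\inf\theta>0$, then $m_*\leq\theta\leq M_0$.
\end{Proposition}

\begin{proof}[Proof of Proposition \ref{lower}]
We can modify $g$ outside the range of $\theta$ so that {\bf (H5)} holds. By Lemma \ref{apriori}, $\theta=e^{t\Delta}\theta_0-\kappa P\nu\leq M_0$. Also (\ref{loglip}) holds, with a constant which depends on $\inf\theta$; we only use this fact qualitatively. In this proof, $C$ depends only on the quantities listed in the statement.

For $0<R\leq1$ and $t_1\leq T'$, we say that $\mathcal P(R,t_1)$ holds if
$$
|\log\theta(x,t)-\log\theta(y,t)|\leq(|x-y|/R)^{1/2}\qquad\hbox{for }|x-y|\leq R,\ t\leq t_1.
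$$
In the first three steps we assume $\mathcal P(R,t_1)$, and we deduce $\mathcal P(2R,t_1)$ when $R$ is small.

\smallskip
\emph{Step 1: the absorption coefficient.} We write the equation as $\theta_t-\Delta\theta=-\theta\mu$, with $\mu=\kappa\nu/\theta$. By {\bf (H6)}, $\log g(r)$ is an $L$-Lipschitz function of $\log r$. So the velocity $g(\theta)$, frozen after time $t_1$, satisfies {\bf (H2)} with $\alpha=1/2$ and radius $R/L^2$. For $r\leq R/L^2$ and $0\leq a<b\leq t_1$, Proposition \ref{layer} and the bound $g(\theta)\leq L\theta$ give
$$
\nu\big(B(x,r)\times(a,b]\big)\leq Cr^{N-1}\int_a^b\theta(x,s)\,ds.
$$
Since $\theta(y,s)\geq\theta(x,s)/e$ for $y\in B(x,r)$, and since $a,b$ are arbitrary, it follows that $\mu(B(x,r)\times(a,b])\leq Cr^{N-1}(b-a)$. We cover larger balls by balls of radius $R/L^2$ and disintegrate in time. This yields $d\mu=d\mu_s(y)\,ds$ on $\R^N\times(0,t_1]$, with
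$$
\mu_s(B(x,r))\leq C\big(r^{N-1}+r^N/R\big)\qquad\hbox{for all }x\in\R^N,\ r>0.
$$
In particular, for all $\bar y\in\R^N$ and $\sigma>0$,
\begin{equation}\label{gaussmu}
\int G(y-\bar y,\sigma)\,d\mu_s(y)\leq C\big(\sigma^{-1/2}+R^{-1}\big).
\end{equation}

\smallskip
\emph{Step 2: comparison with the free heat flow.} We claim that, for $0<\tau\leq t\leq t_1$,
\begin{equation}\label{twosided}
e^{-k(\tau)}\,e^{\tau\Delta}\theta(\cdot,t-\tau)\leq\theta(\cdot,t)\leq e^{\tau\Delta}\theta(\cdot,t-\tau),
\qquad k(\tau)=C\Big(\sqrt\tau+\frac\tau R\Big).
\end{equation}
The argument is the usual one for Schr\"odinger perturbations of the heat kernel, see for instance \cite{BHJ}. Let $t_0=t-\tau$ and $U(\cdot,s)=e^{s\Delta}\theta(\cdot,t_0)$. By Duhamel's formula, $\theta(\cdot,t_0+s)\leq U(\cdot,s)$, and therefore
$$
0\leq U(x,\tau)-\theta(x,t)\leq\int_0^\tau\!\!\int G(x-y,\tau-s)\,U(y,s)\,d\mu_{t_0+s}(y)\,ds.
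$$
We insert the definition of $U$ and use the identity
$$
G(x-y,\tau-s)\,G(y-y',s)=G(x-y',\tau)\,G\Big(y-\bar y,\frac{s(\tau-s)}\tau\Big),
$$
where $\bar y=(sx+(\tau-s)y')/\tau$. By (\ref{gaussmu}),
$$
U(x,\tau)-\theta(x,t)\leq C\big(\sqrt\tau+\tau/R\big)\,U(x,\tau).
$$
The factor on the right is at most $1/2$ when $\tau\leq\tau_0:=R/C'$, with $C'$ large. This proves (\ref{twosided}) for such $\tau$. For $\tau>\tau_0$, we iterate over $\lceil\tau/\tau_0\rceil$ steps and obtain the factor $2^{-\lceil\tau/\tau_0\rceil}\geq e^{-C\tau/R}$.

Taking $\tau=t$ in (\ref{twosided}), we get
\begin{equation}\label{lowR}
\theta\geq m_0e^{-C/R}\qquad\hbox{in }\R^N\times[0,t_1].
\end{equation}

\smallskip
\emph{Step 3: improvement of the scale.} Let $\mathcal O(a,p)$ be the statement
$$
|\log\theta(x,t)-\log\theta(y,t)|\leq a+p|x-y|\qquad\hbox{for all }x,y\in\R^N,\ t\leq t_1.
$$
For $a\geq1$ and every $\tau>0$, we have the implication
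\begin{equation}\label{iterate}
\mathcal O(a,p)\quad\Longrightarrow\quad\mathcal O\Big(k(\tau),\,C\big(1+p+\sqrt{a/\tau}\,\big)\Big).
\end{equation}
At times $t\geq\tau$, this follows from (\ref{twosided}) and Lemma \ref{gradlog}. At times $t<\tau$, we use (\ref{twosided}) with $t$ in place of $\tau$, together with $|D\log e^{t\Delta}\theta_0|\leq|D\theta_0|_\infty/m_0$.

By (\ref{lowR}), $\mathcal O(C/R,0)$ holds. Applying (\ref{iterate}) with $\tau=R^{1/2}$, we obtain $\mathcal O(CR^{-1/2},CR^{-3/4})$. Now let $0<d=|x-y|\leq2R$ and apply (\ref{iterate}) once more, with $\tau=dR^{1/6}$. We find
\begin{align*}
|\log\theta(x,t)-\log\theta(y,t)|
&\leq C\big(d^{1/2}R^{1/12}+dR^{-5/6}+dR^{-3/4}+d^{1/2}R^{-1/3}\big)\\
&\leq C_3R^{1/6}\Big(\frac d{2R}\Big)^{1/2}.
\end{align*}
Thus $\mathcal P(R,t_1)$ implies $\mathcal P(2R,t_1)$ as soon as $C_3R^{1/6}\leq1$.

\smallskip
\emph{Step 4: conclusion.} Fix $R\leq1/2$ such that $C_3R^{1/6}\leq1$ and $2R|D\theta_0|_\infty\leq m_0$. Then $\mathcal P(2R,0)$ holds. The set of $t_1\in[0,T']$ for which $\mathcal P(R,t_1)$ holds is a closed interval $[0,t^*]$, and $\mathcal P(2R,t^*)$ holds by Step 3.

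Suppose that $t^*<T'$. By (\ref{loglip}), there is $d_0>0$ such that the inequality in $\mathcal P(R,\cdot)$ is true at all times when $|x-y|\leq d_0$. When $d_0\leq|x-y|\leq R$, it is true at time $t^*$ with a uniform margin. It therefore persists for a short time, because $\log\theta$ is uniformly continuous. This contradicts the definition of $t^*$. Hence $t^*=T'$, and (\ref{lowR}) gives the result.
\end{proof}

Our second main result follows by truncating the kinetic law.

\begin{Theorem}\label{thm-super}
Assume {\bf (H3)}, {\bf (H4)} and {\bf (H6)}. For every $T>0$, problem (\ref{stefan}) has a unique weak solution on $[0,T]$. It satisfies $m_*\leq\theta\leq M_0$, (\ref{layer1}) and (\ref{loglip}). The estimate (\ref{cd}) holds for any two sets of data which satisfy the assumptions with the same constants.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm-super}]
Choose $\tilde g$ satisfying {\bf (H5)} and equal to $g$ on $J=[m_*/2,2M_0]$. Let $(\tilde\theta,\tilde K)$ be the solution given by Theorem \ref{thm-pos} for the law $\tilde g$. It is uniformly continuous, and $\tilde\theta\leq M_0$ since $\kappa>0$. As long as $\tilde\theta\geq m_*/2$, it is a weak solution for $g$, and Proposition \ref{lower} gives $\tilde\theta\geq m_*$. By continuity, this is the case on all of $[0,T]$. This proves existence, and the estimates follow from Theorem \ref{thm-pos}.

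Let $(\theta,K)$ be any weak solution for $g$. Its velocity is bounded, so $K(T)$ lies in the interior of a closed ball $\overline B$. Let $T'\leq T$ be the largest time such that $\theta$ takes its values in $J$ on $\overline B\times[0,T']$; by continuity, $T'>0$. Up to time $T'$, the velocities $g(\theta)$ and $\tilde g(\theta)$ agree in $\overline B$. They have the same admissible paths, since none of these can reach $\partial\overline B$. Hence $(\theta,K)$ is a weak solution for $\tilde g$ on $[0,T']$, and it coincides there with $(\tilde\theta,\tilde K)$. In particular $m_*\leq\theta(\cdot,T')\leq M_0$, which forces $T'=T$.
\end{proof}

\begin{Remark}
{\rm The method uses that the front only advances. We do not treat temperatures which cross the melting point; for velocities which change sign, uniqueness may already fail in dislocation dynamics \cite{BCLMo}. We also use the equality of the diffusivities, through the explicit heat kernel. The one-phase problem and the case of unequal diffusivities are not covered.}
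\end{Remark}

\appendix

\section{Heat potentials of measures}

The following estimates are standard. We include them because the absence of a logarithm in the time variable is needed in (\ref{halfhalf}). We set $\omega_\beta(r)=r^\beta$ for $0<\beta<1$, and $\omega_1=\omega$.

\begin{Lemma}\label{pot}
Let $0<\beta\leq1$ and let $F$ be a signed Radon measure, carried by $\R^N\times(0,T]$, such that
$$
|F|\big(B(x,r)\times(t-r^2,t]\big)\leq Mr^{N+\beta}\qquad\hbox{for all }x\in\R^N,\ t\in\R,\ r\leq1.
$$
Then $PF(\cdot,0)=0$ and, in $\R^N\times[0,T]$,
$$
|PF|\leq CM,\qquad|PF(x,t)-PF(y,s)|\leq CM\big(\omega_\beta(|x-y|)+|t-s|^{\beta/2}\big),
$$
with $C=C(N,\beta,T)$. If moreover $\beta=1$ and $F$ is a function with $|F|\leq M'$, then $D(PF)$ is continuous and $|D(PF)|\leq CM\log(e+M'/M)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{pot}]
We use the parabolic distance defined by $\|(x,t)\|=|x|+|t|^{1/2}$. The kernel $G$ is smooth away from the origin and, for $|t|\leq T$ and $\rho=\|(x,t)\|$,
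$$
\rho^N|G|+\rho^{N+1}|DG|+\rho^{N+2}|\partial_tG|\leq Ce^{-|x|}.
$$
A parabolic ball of radius $\rho$ has $|F|$-measure at most $CM\rho^{N+\beta}$ if $\rho\leq1$, and $CM\rho^N$ if $\rho\geq1$. We split the integrals into dyadic shells around $(x,t)$. The shells with $\rho\geq1$ are summable thanks to the exponential factor. A shell with $\rho\leq1$ contributes at most $CM\rho^\beta$ to $|PF|$, whence $|PF|\leq CM$.

For the differences, we may thus assume that the two points are at distance $d\leq1/4$. The ball of radius $2d$ contributes at most $CMd^\beta$ to each of the two potentials. By the mean value theorem, a shell with $2d\leq\rho\leq1$ contributes at most $CMd\rho^{\beta-1}$ to a difference in space, and $CMd^2\rho^{\beta-2}$ to a difference in time. The remaining shells contribute at most $CMd$. Summing over dyadic $\rho$, we obtain $CM\omega_\beta(d)$ in the first case and $CMd^\beta$ in the second.

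Finally, if $F$ is bounded, then $D(PF)=DG*F$ is continuous, since $DG$ is integrable on $\R^N\times(0,T)$. A shell with $\rho\leq1$ contributes at most $C\min\{M,M'\rho\}$ to it, and the other shells at most $CM$ in total. The last estimate follows by summation.
\end{proof}

\section{A gradient estimate for positive caloric functions}

When $p=0$, the next lemma is a version of Hamilton's estimate \cite{H}.

\begin{Lemma}\label{gradlog}
Let $f>0$ be continuous and satisfy $|\log f(x)-\log f(y)|\leq a+p|x-y|$ on $\R^N$, with $a\geq1$ and $p\geq0$. Then, for all $\tau>0$,
$$
|D\log e^{\tau\Delta}f|\leq C(N)\big(p+\sqrt{a/\tau}\,\big).
$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{gradlog}]
Fix $x$ and let $\pi$ be the probability measure proportional to $G(\xi,\tau)f(x+\xi)\,d\xi$. Then $D\log e^{\tau\Delta}f(x)=(2\tau)^{-1}\int\xi\,d\pi$. From $p|\xi|\leq4p^2\tau+|\xi|^2/(16\tau)$ we get
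$$
\int e^{|\xi|^2/(16\tau)}\,d\pi\leq e^{2a+8p^2\tau}\,
\frac{\int G(\xi,\tau)\,e^{|\xi|^2/(8\tau)}\,d\xi}{\int G(\xi,\tau)\,e^{-|\xi|^2/(16\tau)}\,d\xi}
=C(N)\,e^{2a+8p^2\tau}.
$$
By Jensen's inequality, $\int|\xi|^2\,d\pi\leq C\tau(a+p^2\tau)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
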